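\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,lmodern,fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\s}{s}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\ann}{ann}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\p}{\mathfrak{p}}
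\newcommand{\m}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathscr{D}}

\begin{document}

\title{Short proofs for global Frobenius Betti numbers and F-splitting ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of three theorems of De Stefani, Polstra and Yao, on global Frobenius Betti numbers, on the global F-splitting ratio, and on the positivity of the F-signature of a Cartier algebra. The versions for modules are included. The last two theorems follow from one inequality between splitting numbers, which holds for every normalizing exponent. It replaces splitting primes, centers of F-purity, and the local theory of the F-signature. We also show that the global F-signature of any Cartier algebra on a domain is the minimum of the local ones.
\end{abstract}

\maketitle

\section{Introduction}

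In this article $R$ is a nonzero commutative Noetherian ring of prime characteristic $p$, and modules are finitely generated. We write $F^e_*M$ for the restriction of scalars of $M$ along the $e$-th power of Frobenius. We always assume that $R$ is F-finite, meaning that $F_*R$ is finitely generated. In \cite{DSPY18}, De Stefani, Polstra and Yao attach asymptotic invariants to the modules $F^e_*R$ when $R$ is not local, and compare them with those of the localizations. Our purpose is to reprove their three main theorems by a shorter and more elementary route.

The first theorem concerns the \emph{Frobenius Betti numbers} $\beta_i^F(R)$ and the \emph{Frobenius Euler characteristics} $\chi_i^F(R)$. They measure the ranks in a minimal free resolution of $F^e_*R$, and the alternating sums of these ranks, against $\rank(F^e_*R)$. For local rings they were studied in \cite{Seibert,AberbachLi,DSHNB}.

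\begin{Theoremx}[See Theorems \ref{thm betti}, \ref{thm regular} and Proposition \ref{prop graded betti}]\label{A}
For an F-finite domain $R$, the following hold.
\begin{enumerate}
\item The sequences defining $\beta_i^F(R)$ and $\chi_i^F(R)$ converge.
\item $\chi_i^F(R)=\max\{\chi_i^F(R_P)\mid P\in\Spec(R)\}$.
\item The vanishing of $\beta_i^F(R)$ for some $i>0$ is equivalent to the regularity of $R$.
\item If $R$ is positively graded over a local ring $(R_0,\m_0)$ and $\m=\m_0+R_{>0}$, then $R$ and $R_\m$ have the same $\beta_i^F$ and the same $\chi_i^F$.
\end{enumerate}
\end{Theoremx}

The second theorem concerns the largest rank $a_e(R)$ of a free summand of $F^e_*R$. For F-pure $R$ it says that $a_e(R)\sim r_F(R)\,p^{e\sr(R)}$, for an integer $\sr(R)$, the \emph{splitting rate}, and a positive number $r_F(R)$, the \emph{F-splitting ratio}. For local rings the ratio was introduced in \cite{AE}, and its existence and positivity were proved in \cite{Tucker} and \cite{BST}.

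\begin{Theoremx}[See Theorem \ref{thm ratio} and Proposition \ref{prop graded ratio}]\label{B}
For an F-finite ring $R$, the following hold.
\begin{enumerate}
\item The sequence defining $r_F(R)$ converges.
\item $\sr(R)$ is the least of the numbers $\sr(R_P)$, and $r_F(R)$ is the least value of $r_F(R_P)$ among the primes with $\sr(R_P)=\sr(R)$.
\item $R$ is F-pure exactly when $r_F(R)>0$.
\item In the graded setting of Theorem \ref{A}, $\sr(R)=\sr(R_\m)$ and $r_F(R)=r_F(R_\m)$.
\end{enumerate}
\end{Theoremx}

As in \cite{DSPY18}, the body of the article treats modules over arbitrary F-finite rings. The third theorem is the global form of results of Aberbach and Leuschke \cite{ALe} and of Blickle, Schwede and Tucker \cite{BST}. Its first assertion, for general $\D$, is left open in \cite{DSPY18}.

\begin{Theoremx}[See Theorem \ref{thm cartier}]\label{C}
Let $\D$ be a Cartier algebra on an F-finite domain $R$. Then $\s(R,\D)=\min\{\s(R_P,\D_P)\mid P\in\Spec(R)\}$, and this number is positive exactly when the pair $(R,\D)$ is strongly F-regular.
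\end{Theoremx}

The original proof of Theorem \ref{B} passes to the quotient by the splitting prime \cite{AE,BST}. It then uses the positivity of the local F-signature of a Cartier algebra \cite{BST}, the finiteness of the set of centers of F-purity \cite{Schwede,KM}, and a uniform convergence theorem for Cartier algebras \cite{Polstra}. We use none of these. Instead we show that, if $R$ is F-pure, then for \emph{every} integer $\gamma\geq0$ there is a constant $C$ with
\begin{equation}\label{eq intro}
a_{e+1}(R_Q)\geq p^\gamma a_e(R_Q)-Cp^{e(\gamma-1)}\qquad\text{for all $e$ and all primes $Q$.}
\end{equation}
Thus $a_e(R_Q)/p^{e\gamma}$ increases up to a summable error, and has a limit in $[0,\infty]$. If this limit is zero, the same inequality forces $a_e(R_Q)=O(p^{e(\gamma-1)})$. So the limit is finite at the last exponent for which it is nonzero. This gives existence and positivity together, and the passage from local to global follows by compactness. A variant of \eqref{eq intro} gives Theorem \ref{C}. For Theorem \ref{A}, one short induction replaces the filtration arguments of \cite[Section 3]{DSPY18}.

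The closest earlier method is that of Polstra and Tucker \cite{PT}. They derive existence, semi-continuity and positivity of the F-signature from estimates like \eqref{eq intro} at the top exponent, where $p^\gamma=\rank(F_*R)$. Our new step is to reach all lower exponents, by applying the basic element argument of Eisenbud and Evans \cite{EE} to the primes $P$ with $[\kappa(P):\kappa(P)^p]\geq p^\gamma$. The comparison of $F_*M$ with copies of $M$ goes back to Monsky \cite{Monsky} and Seibert \cite{Seibert}. The use of the Forster--Swan and Stafford theorems to compare local and global numbers is from \cite{DSPY,DSPY18}.

The results we quote are listed in Section \ref{sec background}. Only one concerns asymptotic invariants: the local regularity criterion of Aberbach and Li. As in \cite{DSPY18}, it is used for one implication of Theorem \ref{A}(3) and nowhere else.

\section{Background on F-finite rings and local Betti numbers}\label{sec background}

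We write $\lambda$ for length and $\mu$ for the least number of generators. For a prime $P$ with residue field $\kappa(P)$, set $\alpha(P)=\log_p[\kappa(P):\kappa(P)^p]$. The functor $F^e_*$ is exact, commutes with localization, and multiplies lengths of $R_P$-modules by $p^{e\alpha(P)}$. Let $\gamma(M)=\max\{\alpha(P)\mid P\in\Supp(M)\}$, with $\gamma(0)=-\infty$. We will use the following results.

\begin{itemize}
\item (Kunz \cite{Kunz69}, \cite[Proposition 2.3]{Kunz76}) If $P\subseteq Q$, then $\alpha(P)=\alpha(Q)+\dim(R_Q/PR_Q)$. If $R$ is regular local, then $F^e_*R$ is free.
\item (Forster, Swan \cite{Forster,Swan}) $\mu_R(N)\leq\max_P\mu_{R_P}(N_P)+\dim(R)$ for every module $N$.
\item (Hochster--Roberts \cite[Corollary 5.3]{HR}) $R$ is F-pure if and only if some $R$-linear map $F_*R\to R$ sends $F_*1$ to $1$. We take this as the definition. It is a local condition, because the possible images of $F_*1$ form an ideal that localizes.
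\item (Aberbach--Li \cite[Corollary 3.2]{AberbachLi}) If $(R,\m)$ is local and $\lambda(\Tor_i^R(R/\m,F^e_*R))/p^{e\gamma(R)}$ tends to $0$ for some $i>0$, then $R$ is regular.
\end{itemize}

By Kunz's formula, $\alpha$ drops strictly along chains of primes. Hence $\dim(R)\leq\gamma(R)<\infty$. If $R$ is a domain, then $\gamma(R_P)=\gamma(R)$ for all $P$, and $\rank(F^e_*R)=p^{e\gamma(R)}$. For an integer $\gamma$ we put
\[
X_\gamma=\{P\in\Spec(R)\mid\alpha(P)\geq\gamma\}.
\]
This is a Noetherian space, stable under passing to smaller primes. A module $T$ has $\gamma(T)\leq\gamma-1$ if and only if $T_P=0$ for all $P\in X_\gamma$.

Following \cite{DSPY18}, we set
\[
\beta_j(e,P,M)=\dim_{\kappa(P)}\Tor_j^{R_P}(\kappa(P),F^e_*M_P),\qquad
\chi_i(e,P,M)=\sum_{j=0}^i(-1)^{i-j}\beta_j(e,P,M).
\]
For $\gamma\geq\gamma(M)$, the limits of these numbers divided by $p^{e\gamma}$ are denoted by $\beta_j^F(M_P,\gamma)$ and $\chi_i^F(M_P,\gamma)$. Their existence is part of the next section. Here, and for the global invariants, the exponent is omitted when it equals $\gamma$ of the module in question.

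\section{Convergence and semi-continuity results}

\begin{Theorem}\label{thm uniform}
Let $M$ be an $R$-module, and let $j\geq0$ and $\gamma\geq\gamma(M)$ be integers. There is a constant $C$ such that, for all $e\geq0$ and all primes $P$,
\begin{gather}
\beta_j(e,P,M)\leq Cp^{e\gamma},\label{eq growth}\\
|\beta_j(e+1,P,M)-p^\gamma\beta_j(e,P,M)|\leq Cp^{e(\gamma-1)}.\label{eq step}
\end{gather}
In particular, $\beta_j(e,P,M)/p^{e\gamma}$ converges to a finite limit.
\end{Theorem}

\begin{proof}
We use induction on $\gamma$, for all $M$ and $j$. If $\gamma<0$, then $M=0$. For fixed $e$, the function $\beta_j(e,-,M)$ is bounded by the $j$-th rank in a free resolution of $F^e_*M$. So \eqref{eq step} gives \eqref{eq growth} and the convergence, by summing a geometric series, and it suffices to prove \eqref{eq step} for large $e$. We may thus replace $M$ by $F^k_*M$ with $k\gg0$, and assume that $\sqrt{\ann(M)}$ kills $M$.

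The primes of $\Supp(M)\cap X_\gamma$ have $\alpha=\gamma$ and are minimal in $\Supp(M)$. Call them $\p_1,\dots,\p_n$. Each $M_{\p_l}$ is a vector space over $\kappa(\p_l)$, so $F_*M_{\p_l}\cong M_{\p_l}^{\oplus p^\gamma}$. If $W=R\smallsetminus\bigcup_l\p_l$, then $M_W=\bigoplus_lM_{\p_l}$. Clearing denominators gives an exact sequence
\[
0\longrightarrow K\longrightarrow M^{\oplus p^\gamma}\longrightarrow F_*M\longrightarrow L\longrightarrow0
\]
with $K_W=L_W=0$, and hence $\gamma(K),\gamma(L)\leq\gamma-1$. Apply $F^e_*$ and localize at $P$. By the long exact sequences of $\Tor$, the left side of \eqref{eq step} is at most
\[
\beta_{j-1}(e,P,K)+\beta_j(e,P,K)+\beta_j(e,P,L)+\beta_{j+1}(e,P,L),
\]
where $\beta_{-1}=0$. Now use \eqref{eq growth} for $K$ and $L$, with exponent $\gamma-1$.
\end{proof}

To exchange a limit with a minimum over $\Spec(R)$, a one-sided form of uniform convergence is enough. Let $\Gamma$ be a nonempty set of positive integers that is closed under addition.

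\begin{Definition}
Functions $f_e\colon\Spec(R)\to\R$, for $e\in\Gamma$, \emph{converge steadily} to $f\colon\Spec(R)\to\R\cup\{\infty\}$ if they converge pointwise and, whenever $c<f(Q)$, there is a neighborhood of $Q$ on which $f_e>c$ for all large $e\in\Gamma$.
\end{Definition}

The next lemma is a form of Dini's theorem; compare \cite[Section 3]{PT}.

\begin{Lemma}\label{lem dini}
\begin{enumerate}
\item If $f_e$ converges steadily to $f$, then $f$ has a minimum, and $\inf f_e\to\min f$.
\item Suppose that the $f_e$ are lower semi-continuous, and that for each $k\in\Gamma$ there is $C_k\geq0$ with $f_{e+k}\geq f_e-C_kp^{-e}$ for all $e\in\Gamma$. Then $f_e$ converges steadily to a function $f$, and $f_e\leq f+Cp^{-e}$ for some constant $C$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) If $c<f(Q)$, then $f\geq c$ near $Q$. So $f$ is lower semi-continuous, and has a minimum by quasi-compactness. Clearly $\limsup_e(\inf f_e)\leq\min f$. If $c<\min f$, finitely many of the neighborhoods in the definition cover $\Spec(R)$, so $\inf f_e\geq c$ for large $e$.

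(2) The semigroup $\Gamma$ is finitely generated, and contains all large multiples of its greatest common divisor. Let $C$ be twice the largest $C_k$ over a finite set of generators. Summing a geometric series gives $f_{e'}\geq f_e-Cp^{-e}$ for $e'\in e+\Gamma$, and so for all large $e'\in\Gamma$. Therefore $\liminf_{e'}f_{e'}\geq f_e-Cp^{-e}$ for each $e$. This shows that the limit $f$ exists and satisfies the stated bound. If $c<f(Q)$, choose $e$ with $f_e(Q)-Cp^{-e}>c$. This inequality persists on a neighborhood of $Q$, and there $f_{e'}>c$ for all large $e'$.
\end{proof}

\section{Global Frobenius Betti numbers and Euler characteristics}

Let $M$ be an $R$-module. For each $e$, choose a free resolution
\[
\cdots\longrightarrow R^{b_1(e)}\longrightarrow R^{b_0(e)}\longrightarrow F^e_*M\longrightarrow0 .
\]
Let $\Omega_i(e)$ be the image of $R^{b_i(e)}$, so that $\Omega_0(e)=F^e_*M$, and set
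\[
\chi_i(e)=\mu_R(\Omega_i(e))+\sum_{j=1}^i(-1)^jb_{i-j}(e).
\]
The resolution is called \emph{minimal} if $b_i(e)=\mu_R(\Omega_i(e))$ for all $i$. Let $Z_{M,\gamma}$ be the set of primes $P$ with $\gamma(M_P)=\gamma$.

\begin{Theorem}\label{thm betti}
Let $\gamma$ be an integer with $\gamma\geq\gamma(M)$ and $\gamma\geq\min\{1,\dim(R)\}$.
\begin{enumerate}
\item The limit $\chi_i^F(M,\gamma)=\lim_e\chi_i(e)/p^{e\gamma}$ exists, and equals $\max_P\chi_i^F(M_P,\gamma)$.
\item If this number is nonzero, or if $Z_{M,\gamma}=\Spec(R)$, it equals $\max\{\chi_i^F(M_P)\mid P\in Z_{M,\gamma}\}$.
\item For minimal resolutions, the limit $\beta_i^F(M,\gamma)=\lim_eb_i(e)/p^{e\gamma}$ exists. It equals $\chi_i^F(M,\gamma)+\chi_{i-1}^F(M,\gamma)$, where $\chi_{-1}^F=0$.
\end{enumerate}
In particular, neither limit depends on the resolutions.
\end{Theorem}

\begin{proof}
After localization at $P$, the resolution is the direct sum of the minimal one over $R_P$ and a split exact complex. Counting ranks gives
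\[
\chi_i(e,P,M)=\mu_{R_P}(\Omega_i(e)_P)+\sum_{j=1}^i(-1)^jb_{i-j}(e).
\]
So $\chi_i(e,-,M)$ is upper semi-continuous, and the Forster--Swan theorem yields
\[
0\leq\chi_i(e)-\max_P\chi_i(e,P,M)\leq\dim(R).
\]
By \eqref{eq step}, Lemma \ref{lem dini} applies to $f_e=-\chi_i(e,-,M)/p^{e\gamma}$. Since $\dim(R)/p^{e\gamma}\to0$, this proves (1). For (2), note that $\chi_i^F(M_P,\gamma)$ equals $\chi_i^F(M_P)$ on $Z_{M,\gamma}$, and vanishes elsewhere by \eqref{eq growth} applied over $R_P$. For (3), minimality gives $b_i(e)=\chi_i(e)+\chi_{i-1}(e)$, where $\chi_{-1}(e)=0$.
\end{proof}

\begin{Theorem}\label{thm regular}
Suppose that $\gamma(R_P)=\gamma(R)$ for all $P$, as happens for domains, and let $i>0$. Then $R$ is regular if and only if $\beta_i^F(R)=0$.
\end{Theorem}

\begin{proof}
If $R$ is regular, each $F^e_*R_P$ is free of rank $p^{e\gamma(R)}$. Thus $\chi_j^F(R_P)=(-1)^j$ for all $P$ and $j$, and $\beta_i^F(R)=0$ by Theorem \ref{thm betti}. Conversely, if $\beta_i^F(R)=0$, the inequality $\beta_i(e,P,R)\leq b_i(e)$ gives $\beta_i^F(R_P)=0$. By the theorem of Aberbach and Li, every $R_P$ is regular.
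\end{proof}

\begin{Proposition}\label{prop graded betti}
Let $R$ be positively graded over a local ring $(R_0,\m_0)$, let $\m=\m_0+R_{>0}$, and let $M$ be graded. For $\gamma$ as in Theorem \ref{thm betti}, we have $\beta_i^F(M,\gamma)=\beta_i^F(M_\m,\gamma)$ and $\chi_i^F(M,\gamma)=\chi_i^F(M_\m,\gamma)$.
\end{Proposition}

\begin{proof}
The module $F^e_*M$ is graded by $p^{-e}\Z$. Any module $N$ with such a grading is generated by homogeneous lifts of a basis of $N/\m N$. A resolution built from such generators is minimal both over $R$ and over $R_\m$. For it, $b_i(e)=\beta_i(e,\m,M)$ and $\chi_i(e)=\chi_i(e,\m,M)$.
\end{proof}

\section{Background on splitting numbers and basic elements}

Let $H$ be a submodule of $\Hom_R(N,R)$. For a prime $P$, let $\rho_P(H)$ be the dimension of the $\kappa(P)$-span of the image of $H$ in $\Hom_R(N,\kappa(P))$. If the $h_i$ generate $H$ and the $x_j$ generate $N$, this is the rank of the matrix $(h_i(x_j))$ modulo $P$. So $P\mapsto\rho_P(H)$ is lower semi-continuous. By Nakayama's lemma, $h_1,\dots,h_n$ are independent modulo $P$ if and only if $(h_1,\dots,h_n)\colon N\to R^n$ is onto after localizing at $P$. Let $\rho(H)$ be the largest $n$ for which there is a surjection $N\to R^n$ with coordinates in $H$.

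For $H=\Hom_R(F^e_*M,R)$, these are the \emph{splitting numbers} $a_e(M)=\rho(H)$ and $a_e(M_P)=\rho_P(H)$, the largest ranks of free summands of $F^e_*M$ and $F^e_*M_P$.

A \emph{Cartier algebra} $\D$ is a graded subring of $\bigoplus_{e\geq0}\Hom_R(F^e_*R,R)$ with $\D_0=R$. The product is $\varphi\bullet\psi=\varphi\circ F^e_*\psi$ for $\varphi$ of degree $e$. We write $a_e(\D)=\rho(\D_e)$ and $a_e(\D_P)=\rho_P(\D_e)$ for the splitting numbers of the pairs $(R,\D)$ and $(R_P,\D_P)$. For the full algebra they are $a_e(R)$ and $a_e(R_P)$. Finally, $\D_e\bullet H$ denotes the submodule of $\Hom_R(F^e_*N,R)$ generated by the maps $\varphi\circ F^e_*h$ with $\varphi\in\D_e$ and $h\in H$.

The first lemma is the usual description of splitting numbers as lengths; see \cite{AE,BST}.

\begin{Lemma}\label{lem length}
Let $H$ be an $F^e_*R$-submodule of $\Hom_R(F^e_*M,R)$, such as the whole module, or $\D_e$ when $M=R$. For a prime $P$, let $I$ be the submodule of those $m\in M$ with $h(F^e_*m)\in P$ for all $h\in H$. Then $M/I$ is supported in $V(P)$, it embeds in $(M/I)_P$, and
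\[
\rho_P(H)=p^{e\alpha(P)}\lambda_{R_P}((M/I)_P).
\]
\end{Lemma}

\begin{proof}
Generators of $H$ embed $F^e_*(M/I)$ in a free $R/P$-module, with image of rank $\rho_P(H)$. Each claim follows, since $F^e_*$ commutes with localization and multiplies lengths by $p^{e\alpha(P)}$.
\end{proof}

\begin{Lemma}\label{lem compose}
Let $N\to R^n$ be a map with coordinates in $H$ and cokernel $T$. For all $e$ and all primes $Q$,
\[
\rho_Q(\D_e\bullet H)\geq n\,a_e(\D_Q)-\beta_0(e,Q,T).
\]
In particular, $\rho_Q(\D_e\bullet H)\geq\rho_Q(H)\,a_e(\D_Q)$.
\end{Lemma}

\begin{proof}
Let $a=a_e(\D_Q)$, and choose $F^e_*R\to R^a$ with coordinates in $\D_e$ that is onto at $Q$. The composition $F^e_*N\to(F^e_*R)^n\to R^{an}$ has coordinates in $\D_e\bullet H$. After tensoring with $\kappa(Q)$, the second map is onto, and the first has a cokernel of dimension $\beta_0(e,Q,T)$. This gives the inequality. For the last claim, take $n=\rho_Q(H)$ and a map with $T_Q=0$.
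\end{proof}

The next lemma is a version of the splitting theorems of Serre and Stafford \cite{Stafford}. In the terminology of \cite{DSPY2}, it concerns the basic set $X_\gamma$. We include the proof, which is the argument of Eisenbud and Evans \cite{EE}.

\begin{Lemma}\label{lem basic}
Let $n,\gamma\geq0$, and suppose that $\rho_P(H)\geq n+\alpha(P)-\gamma$ for all $P\in X_\gamma$. Then there is a map $N\to R^n$ with coordinates in $H$ that is onto at every $P\in X_\gamma$.
\end{Lemma}

\begin{proof}
Put $w(P)=n+\alpha(P)-\gamma$. Call a list $h_1,\dots,h_m\in H$ \emph{good} if its rank $\rho_P$ modulo $P$ is at least $\min\{m,w(P)\}$ for all $P\in X_\gamma$. Generators of $H$, padded with zeros, form a good list with $m\geq n$. A good list of length $n$ is what we want, so it suffices to shorten a good list when $m>n$.

Call $P\in X_\gamma$ \emph{critical} if $\rho_P=w(P)<m$. If $P$ is critical and $P'\subsetneq P$, then $P'\in X_\gamma$ and $w(P')>w(P)$, so $\rho_{P'}>\rho_P$. Thus $P$ is minimal in one of the closed sets $\{P'\mid\rho_{P'}\leq j\}$ with $0\leq j<m$. Hence there are finitely many critical primes. List them as $P_1,\dots,P_s$ with $\alpha$ non-decreasing, and choose $c_l\in\bigcap_{j<l}P_j\smallsetminus P_l$.

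For $l=1,\dots,s$ in turn, we arrange that $h_m$ lies in the span of $h_1,\dots,h_{m-1}$ modulo $P_l$. If it does not, this span has dimension $\rho_{P_l}-1\leq m-2$. So one of $h_1,\dots,h_{m-1}$, say $h_i$, depends on the others modulo $P_l$, and replacing $h_i$ by $h_i+c_lh_m$ achieves our aim. The replacement changes neither the module generated by the list nor the reductions modulo $P_1,\dots,P_{l-1}$.

Now delete $h_m$. At a critical prime the rank does not drop. At any other $P\in X_\gamma$ it was at least $\min\{m,w(P)+1\}$, and drops by at most one. So the shorter list is good.
\end{proof}

Since $X_0=\Spec(R)$, the case $\gamma=0$ gives
\begin{equation}\label{eq stafford}
\min_P\rho_P(H)-\gamma(R)\leq\rho(H)\leq\min_P\rho_P(H).
\end{equation}

\section{The global F-splitting ratio}

If $a_e(M)>0$ for some $e>0$, one defines
\[
\sr(M)=\sup\Big\{\gamma\in\Z_{\geq0}\ \Big|\ \liminf_{e\to\infty}\frac{a_e(M)}{p^{e\gamma}}>0\Big\},\qquad
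r_F(M)=\lim_{e\to\infty}\frac{a_e(M)}{p^{e\sr(M)}}.
\]
Otherwise $\sr(M)=-1$ and $r_F(M)=0$. We will study $a_e(M)/p^{e\gamma}$ for all $\gamma$ at once, allowing infinite limits.

\subsection{A lower bound at every exponent}

\begin{Proposition}\label{prop key}
Let $\gamma\geq0$ and $k,n\geq1$. Let $\D$ be a Cartier algebra and $H$ a submodule of $\Hom_R(N,R)$, with $a_k(\D_P)>0$ and $\rho_P(H)\geq n$ for all $P\in X_\gamma$. There is a constant $C$ such that, for all $e$ and all $Q\in\Spec(R)$,
\[
\rho_Q(\D_{e+k}\bullet H)\geq np^{k\gamma}a_e(\D_Q)-Cp^{e(\gamma-1)}.
\]
\end{Proposition}

\begin{proof}
Let $P\in X_\gamma$. By Lemma \ref{lem length}, the positive number $a_k(\D_P)$ is at least $p^{k\alpha(P)}$. So Lemma \ref{lem compose} gives
\begin{equation}\label{eq room}
\rho_P(\D_k\bullet H)\geq np^{k\alpha(P)}\geq np^{k\gamma}+\alpha(P)-\gamma .
\end{equation}
By Lemma \ref{lem basic}, there is a map $F^k_*N\to R^{np^{k\gamma}}$ with coordinates in $\D_k\bullet H$ whose cokernel $T$ has $\gamma(T)\leq\gamma-1$. Apply Lemma \ref{lem compose} to this map, and bound $\beta_0(e,Q,T)$ by \eqref{eq growth}. Since $\D_e\bullet(\D_k\bullet H)\subseteq\D_{e+k}\bullet H$, the result follows.
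\end{proof}

\begin{Corollary}\label{cor gap}
Let $\gamma\geq0$, and suppose that $a_k(\D_P)>0$ for all $k\in\Gamma$ and $P\in X_\gamma$. Then the functions $Q\mapsto a_e(\D_Q)/p^{e\gamma}$, for $e\in\Gamma$, converge steadily. If the limit at $Q$ is zero, then $a_e(\D_Q)=O(p^{e(\gamma-1)})$ for $e\in\Gamma$.
\end{Corollary}

\begin{proof}
Take $N=H=R$ and $n=1$ in Proposition \ref{prop key}. The resulting inequality is the hypothesis of Lemma \ref{lem dini}(2).
\end{proof}

If $R$ is F-pure, the corollary applies to the full algebra, with $\Gamma=\Z_{>0}$ and any $\gamma$. A reader interested only in Theorem \ref{B} for $R$ itself may skip the next subsection.

\subsection{Splitting numbers of modules}

A surjection $R^{\mu(M)}\to M$ shows that
\begin{equation}\label{eq compare}
a_e(M_Q)\leq\mu(M)\,a_e(R_Q).
\end{equation}
The limit found in the next proof is a form of the product formula in \cite[Section 6]{DSPY18}.

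\begin{Proposition}\label{prop modules}
Let $R$ be F-pure, $M$ an $R$-module, and $\gamma\geq0$. Then the functions $f_e(Q)=a_e(M_Q)/p^{e\gamma}$ converge steadily.
\end{Proposition}

\begin{proof}
By Corollary \ref{cor gap}, the functions $g_e(Q)=a_e(R_Q)/p^{e\gamma}$ converge steadily to some $g$. Let $I_e(P)\subseteq M$ be the submodule of Lemma \ref{lem length} for $H=\Hom_R(F^e_*M,R)$. If $h(F^e_*m)=y\notin P$ and $\varphi(F_*1)=1$, then $\varphi\circ F_*(y^{p-1}h)$ sends $F^{e+1}_*m$ to $y$. Hence $I_{e+1}(P)\subseteq I_e(P)$. For $P\in X_\gamma$, it follows that
\[
f_e(P)=p^{e(\alpha(P)-\gamma)}\lambda_{R_P}\big((M/I_e(P))_P\big)
\]
is a non-decreasing sequence of integers. Fix a prime $Q$, and let
\[
t=\inf\{\textstyle\sup_ef_e(P)\mid P\in X_\gamma,\ P\subseteq Q\}\in\Z_{\geq0}\cup\{\infty\}.
\]
We show that the limit at $Q$ is $t\,g(Q)$, where a product with a zero factor is zero.

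\emph{Upper bound.} We claim that $\limsup_ef_e(Q)\leq t\,g(Q)$. If $t=\infty$, only the case $g(Q)=0$ needs proof, and it follows from \eqref{eq compare}. Otherwise, choose $P\subseteq Q$ in $X_\gamma$ with $f_e(P)=t$ for large $e$. If $t=0$, use $f_e(Q)\leq f_e(P)$.

Let $0<t<\infty$. Then $\alpha(P)=\gamma$. By Lemma \ref{lem length}, the $I_e(P)$ stabilize at a submodule $K$, and $(M/K)_P$ has length $t$. Choose a map $R^t\to M$ such that the cokernel $T$ of $R^t\to M/K$ vanishes at $P$. As $T$ is supported in $V(P)$, we have $\gamma(T)\leq\gamma-1$. Let $V$ be the span of $\Hom_R(F^e_*M,R)$ in $\Hom_R(F^e_*M,\kappa(Q))$. Its elements kill $F^e_*K$, because $K\subseteq I_e(P)$ and $P\subseteq Q$. Restriction to $F^e_*R^t$ maps $V$ into a space of dimension $t\,a_e(R_Q)$, with kernel contained in $\Hom_R(F^e_*T,\kappa(Q))$. Thus
\[
a_e(M_Q)=\dim V\leq t\,a_e(R_Q)+\beta_0(e,Q,T),
\]
and the claim follows from \eqref{eq growth}.

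\emph{Lower bound.} Let $0\leq c<t\,g(Q)$. We must find a neighborhood of $Q$ on which $f_e>c$ for all large $e$. Choose an integer $n$ with $1\leq n\leq t$ and $c<n\,g(Q)$. The sets $Y_e=\{P\in X_\gamma\mid f_e(P)<n\}$ are closed in $X_\gamma$ and decrease, so they stabilize at some $Y_j$. Since $n\leq t$, no member of $Y_j$ is contained in $Q$. Every member of $Y_j$ contains a minimal prime of the closed set $\{f_j<n\}$, and that prime is again in $Y_j$. There are finitely many such primes, so some $x\notin Q$ lies in all members of $Y_j$.

We now have $a_j(M_P)\geq np^{j\gamma}$ for all $P\in X_\gamma$ not containing $x$. Apply Proposition \ref{prop key} over $R_x$, with the full algebra, $k=1$, and $H=\Hom_R(F^j_*M,R)_x$. This gives
\[
f_{e+j+1}\geq n\,g_e-Cp^{-e}\qquad\text{on }\Spec(R_x).
\]
The steady convergence of $g_e$ provides the required neighborhood.
\end{proof}

\subsection{Existence of the global ratio}

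\begin{Theorem}\label{thm ratio}
Let $M$ be a module over an F-finite ring $R$.
\begin{enumerate}
\item $\sr(M)=\min\{\sr(M_P)\mid P\in\Spec(R)\}$.
\item The limit $r_F(M)$ exists and is finite. It is positive if and only if $a_e(M)>0$ for some $e>0$. In particular, $r_F(R)>0$ if and only if $R$ is F-pure.
\item $r_F(M)=\min\{r_F(M_P)\mid\sr(M_P)=\sr(M)\}$.
\item If $\sr(M)=0$, then $a_e(M)$ is non-decreasing and eventually equal to $r_F(M)$. If $\sr(R)=0$, then $a_e(R)=1$ for all $e$.
\end{enumerate}
\end{Theorem}

\begin{proof}
First let $P$ be a prime with $a_j(M_P)>0$ for some $j>0$, say $h(F^j_*m)=1$ for a map $h\colon F^j_*M_P\to R_P$. The map $F_*y\mapsto h(F^j_*(y^{p^{j-1}}m))$ shows that $R_P$ is F-pure. By Proposition \ref{prop modules}, the limit
\[
r_\gamma(M_P)=\lim_{e\to\infty}a_e(M_P)/p^{e\gamma}\in[0,\infty]
\]
exists for all $\gamma\geq0$. Lemma \ref{lem compose} gives $1\leq a_e(R_P)\leq a_{e+j}(M_P)$. So $r_0(M_P)>0$, while $r_\gamma(M_P)=0$ for $\gamma>\gamma(R)$ by \eqref{eq growth}. Thus $\sr(M_P)$ is the largest $\ell$ with $r_\ell(M_P)>0$. For this $\ell$ we have $r_{\ell+1}(M_P)=0$, and hence $r_{\ell+1}(R_P)=0$. By Corollary \ref{cor gap}, $a_e(R_P)=O(p^{e\ell})$, and so $r_\ell(M_P)<\infty$ by \eqref{eq compare}. In summary,
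\begin{equation}\label{eq trichotomy}
r_\gamma(M_P)=\begin{cases}
\infty&\text{if }\gamma<\sr(M_P),\\
r_F(M_P)\in(0,\infty)&\text{if }\gamma=\sr(M_P),\\
0&\text{if }\gamma>\sr(M_P).
\end{cases}
\end{equation}

If $\sr(M_P)=-1$ for some $P$, then $a_e(M)=0$ for all $e>0$, and the assertions about $M$ are clear. Otherwise $R$ is F-pure, and \eqref{eq trichotomy} holds for every $P$. Let $m_e=\min_Pa_e(M_P)$. We claim that, for all $\gamma\geq0$,
\begin{equation}\label{eq global}
\lim_{e\to\infty}\frac{a_e(M)}{p^{e\gamma}}=\lim_{e\to\infty}\frac{m_e}{p^{e\gamma}}=\min_Pr_\gamma(M_P).
\end{equation}
The second equality follows from Proposition \ref{prop modules} and Lemma \ref{lem dini}(1). For $\gamma>0$, the first follows from \eqref{eq stafford}. For $\gamma=0$, it follows from
\begin{equation}\label{eq zero}
a_e(M)\leq m_e\leq a_{e+1}(M).
\end{equation}
To see the last inequality, we may assume $m_e>0$. Then \eqref{eq room} gives $a_{e+1}(M_P)\geq m_e+\alpha(P)$ for all $P$, and Lemma \ref{lem basic} applies.

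Let $\ell=\min_P\sr(M_P)$. By \eqref{eq trichotomy}, the minimum in \eqref{eq global} is zero for $\gamma>\ell$. For $\gamma=\ell$ it is the least value of $r_F(M_P)$ among the primes with $\sr(M_P)=\ell$, which is finite and positive. This proves (1), (2) and (3).

If $\sr(M)=0$, the integers $a_e(M)$ are non-decreasing by \eqref{eq zero}, and converge to $r_F(M)$. If $\sr(R)=0$, then $R$ is F-pure and the numbers $a_{je}(R)\geq a_e(R)^j$ are bounded as $j$ grows. This forces $a_e(R)=1$.
\end{proof}

\begin{Proposition}\label{prop graded ratio}
For $R$, $\m$ and $M$ as in Proposition \ref{prop graded betti}, we have $a_e(M)=a_e(M_\m)$ for all $e$. Hence $\sr(M)=\sr(M_\m)$ and $r_F(M)=r_F(M_\m)$.
\end{Proposition}

\begin{proof}
Choose homogeneous generators $h_i$ of $\Hom_R(F^e_*M,R)$ and $x_j$ of $F^e_*M$, and let $n=a_e(M_\m)$. Some $n\times n$ minor of $(h_i(x_j))$ lies outside $\m$. It is homogeneous, and therefore a unit. The corresponding $h_i$ give a surjection $F^e_*M\to R^n$, so $a_e(M)\geq n$. The reverse inequality always holds.
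\end{proof}

\section{F-signature of Cartier algebras and strong F-regularity}

Let $\D$ be a Cartier algebra on a domain $R$, and put $\delta=\gamma(R)$. The pair $(R,\D)$ is \emph{strongly F-regular} if for each nonzero $c\in R$ there are $e>0$ and $\varphi\in\D_e$ with $\varphi(F^e_*c)=1$. Its \emph{F-signature} is
\[
\s(R,\D)=\lim_{e\in\Gamma_\D}\frac{a_e(\D)}{p^{e\delta}},\qquad\text{where }\Gamma_\D=\{e>0\mid\D_e\neq0\}.
\]
If $\Gamma_\D$ is empty, the signature is zero by convention and the pair is not strongly F-regular. We exclude this trivial case.

\begin{Theorem}\label{thm cartier}
Let $\D$ be a Cartier algebra on an F-finite domain $R$.
\begin{enumerate}
\item The limits $\s(R,\D)$ and $\s(R_P,\D_P)$ exist, and $\s(R,\D)=\min_P\s(R_P,\D_P)$.
\item $\s(R,\D)$ is positive if and only if $(R,\D)$ is strongly F-regular.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) We have $X_\delta=\{(0)\}$, and $e\in\Gamma_\D$ if and only if $a_e(\D_{(0)})>0$. By Lemma \ref{lem compose}, $\Gamma_\D$ is closed under addition. So Corollary \ref{cor gap} applies with $\gamma=\delta$, and the limits are at most $1$. Now use Lemma \ref{lem dini}(1) and \eqref{eq stafford}, noting that $\delta/p^{e\delta}\to0$.

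(2) Suppose that some $c\neq0$ violates strong F-regularity. For each $e>0$, the ideal $\{\varphi(F^e_*c)\mid\varphi\in\D_e\}$ lies in a prime $Q_e$. Modulo $Q_e$, every map in $\D_e$ then kills $F^e_*(cR)$. Hence $a_e(\D)\leq\beta_0(e,Q_e,R/cR)=O(p^{e(\delta-1)})$ by \eqref{eq growth}, and $\s(R,\D)=0$.

Conversely, suppose that $(R,\D)$ is strongly F-regular. Choose $k>0$ and $\varphi\in\D_k$ with $\varphi(F^k_*1)=1$, and let $\Gamma=k\Z_{>0}$. The powers of $\varphi$ show that $a_e(\D_P)>0$ for all $e\in\Gamma$ and all $P$. Fix a prime $Q$. By Corollary \ref{cor gap}, the limit $r_\gamma=\lim_{e\in\Gamma}a_e(\D_Q)/p^{e\gamma}$ exists for every $\gamma\geq0$, and $r_0\geq1$. We will show that
\[
\gamma<\delta\ \text{ and }\ r_\gamma>0\quad\Longrightarrow\quad r_{\gamma+1}>0 .
\]
This gives $\s(R_Q,\D_Q)=r_\delta>0$ for every $Q$, and (1) finishes the proof.

Let $\gamma<\delta$, and consider the sets $U_e=\{P\in X_\gamma\mid a_e(\D_P)\geq2p^{e\gamma}\}$ for $e\in\Gamma$. They are open in $X_\gamma$, and increase with $e$ by Lemmas \ref{lem length} and \ref{lem compose}. We claim that they cover $X_\gamma$. If $\alpha(P)>\gamma$, then $P\in U_k$ by Lemma \ref{lem length}. If $\alpha(P)=\gamma$, then $P$ contains some $c\neq0$. Choose $l>0$ and $\psi\in\D_l$ with $\psi(F^l_*c)=1$. The map $\psi\bullet c$ sends $F^l_*1$ to $1$, so $(\psi\bullet c)^{k-1}\bullet\psi\in\D_{kl}$ sends $F^{kl}_*c$ to $1$. In the notation of Lemma \ref{lem length} for $H=\D_{kl}$, the element $c$ is therefore a nonzero nonunit of $(R/I)_P$. This ring has length at least $2$, so $P\in U_{kl}$.

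By quasi-compactness, $U_j=X_\gamma$ for some $j\in\Gamma$. Proposition \ref{prop key}, with $H=\D_j$ and $n=2p^{j\gamma}$, gives
\[
a_{e+k+j}(\D_Q)\geq2p^{(k+j)\gamma}a_e(\D_Q)-Cp^{e(\gamma-1)}.
\]
In the limit, $r_\gamma\geq2r_\gamma$. So if $r_\gamma>0$, then $r_\gamma=\infty$. Thus $a_e(\D_Q)$ is not $O(p^{e\gamma})$ on $\Gamma$, and $r_{\gamma+1}>0$ by Corollary \ref{cor gap}.
\end{proof}

\begin{Remark}
The equality in Theorem \ref{thm cartier}(1) was proved in \cite{DSPY} under an additional hypothesis on $\D$, and the closing remark of \cite{DSPY18} notes that its methods do not remove that hypothesis. It is not needed here because Lemma \ref{lem dini} asks for an estimate in one direction only. Proposition \ref{prop key} supplies that estimate for every Cartier algebra.
\end{Remark}

\end{document}
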